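\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scp}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Schauder estimates and optimal regularization by noise for evolution equations driven by subordinated cylindrical Brownian noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear parabolic equations in a Hilbert space, with a bounded $\theta$--H\"older drift and a cylindrical Wiener noise subordinated to an $\alpha$--stable process, for any $\alpha\in(0,1)$. Let $t^{-\gamma}$ be the smoothing rate of the linear part, which need not be integrable. If $\gamma(1-\theta)<1$, we prove dimension--free Schauder estimates, solve the Kolmogorov equation and obtain uniqueness in law. If also $\theta>1-\alpha$, the solution is strong and pathwise unique. If $\gamma(1-\theta)>1$, uniqueness in law can fail. For the heat equation in dimension $d$, a suitable noise of this type restores strong well--posedness for all drifts of exponent $\theta>\max\{0,1-4/d\}$. Below $1-4/d$, no additive noise whose stochastic convolution has a finite moment of some positive order can restore uniqueness for all drifts.
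\end{abstract}
\end{frontmatter}

\section{Introduction}
Our subject is the equation
\begin{equation}\label{sde}
dX_t=\big(AX_t+b(X_t)\big)\,dt+\sqrt Q\,dW_{L_t},\qquad X_0=x\in H,
\end{equation}
in an infinite dimensional, separable Hilbert space $H$. The operators $A$ and $Q$ are diagonal in an orthonormal basis $(e_n)_n$, with $Ae_n=-\lambda_ne_n$ and $Qe_n=\sigma_n^2e_n$. The drift $b\colon H\to H$ is bounded and H\"older continuous of exponent $\theta\in(0,1)$, and has no further structure. The noise is the formal series $W_{L_t}=\sum_n\beta^n_{L_t}e_n$, in which independent Brownian motions run with a common clock $L$, an $\alpha$--stable subordinator. Its finite dimensional projections are isotropic $2\alpha$--stable processes. Without noise, \eqref{sde} may have many solutions. We ask when the noise restores uniqueness, and when the associated Kolmogorov equation can be solved.

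The case $b=0$ was analyzed by Bondi \cite{Bo}. From a lower bound $\sigma_n\ge c_0\lambda_n^{1/(2\alpha)-\gamma}$ he derived the estimate
\[
\sup_{x\in H}|\nabla R_t\phi(x)|\le Ct^{-\gamma}\|\phi\|_\infty
\]
for the Ornstein--Uhlenbeck semigroup $R$, and proposed it as the basis of a fixed--point treatment of the Kolmogorov equation. Such an argument needs $\gamma<1$. This forces $\alpha>1/2$ and confines the heat equation to dimensions $d\le3$. We show that this barrier can be removed, and that the true condition is
\begin{equation}\label{key}
\gamma(1-\theta)<1 .
\end{equation}
Under \eqref{key}, for every $\alpha\in(0,1)$, equation \eqref{sde} is well posed in law. Its semigroup satisfies the same gradient estimate as $R$, maps bounded Borel functions to functions with a H\"older continuous gradient, and solves the Kolmogorov equation. If moreover $\theta>1-\alpha$, the solution is strong and pathwise unique. When $\gamma(1-\theta)>1$, uniqueness in law can fail. We do not treat the equality $\gamma(1-\theta)=1$, nor the necessity of $\theta>1-\alpha$ when it is the more restrictive condition.

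In finite dimension $\gamma=1/(2\alpha)$, and our conditions become the familiar ones. The exponent $1-2\alpha$ goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}. Pathwise uniqueness for $\theta>1-\alpha$ is due to Priola \cite{Pr} for $\alpha\ge1/2$ and to Chen, Zhang and Zhao \cite{CZZ} in general. Supercritical Schauder estimates are proved in \cite{Si,CMP}. The constants in these works depend on the dimension. In infinite dimension, Lunardi and R\"ockner \cite{LR} obtain Schauder estimates for generalized Mehler semigroups, which corresponds to $b=0$. For the stable noise with independent coordinates of Priola and Zabczyk \cite{PZ}, pathwise uniqueness with a H\"older drift is proved by Sun, Xie and Xie \cite{SXX}, in the regime where the gradient of the linear semigroup is integrable in time.

For Gaussian noise the theory starts with Da Prato and Flandoli \cite{DF}. The widest published range we know for general H\"older drifts is that of Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. For the heat equation they cover $d=1,\dots,7$, with $\theta$ larger than
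$0,0,\frac13,\frac12,\frac12,\frac1{\sqrt2},\frac{\sqrt3}2$ respectively. With subordinated noise we reach every dimension and every $\theta>\max\{0,1-4/d\}$. We also prove that $1-4/d$ is a barrier for \emph{all} additive noises with a finite moment of some positive order, Markovian or not. The noise of \cite{PZ} already fails below $1-4\alpha/d$, so isotropy gives a real gain.

The paper is organized as follows. Section \ref{sec1} constructs the stochastic convolution and weak solutions. In Section \ref{sec2} we first prove two estimates in $\R^N$ with constants independent of $N$ (Theorems \ref{schauder} and \ref{stab}). We then pass to infinite dimension in Theorem \ref{main} and Corollary \ref{kolm}. The usual freezing of the drift produces errors governed by the norm of the noise, which depends on $N$. We avoid it by comparing nearby solutions until the first sufficiently large jump of $L$. That single jump smooths all low frequencies at once, while the high ones have been damped by $A$. Smoothing by one jump is borrowed from the linear theory, see \cite{Wa}. The interpolation in Lemma \ref{gauss} is that of \cite{LL,ABGS}, and the dyadic decomposition in Lemma \ref{mart} is in the spirit of Davie \cite{Da} and L\^e \cite{Le}. Section \ref{sec3} contains the counterexamples and closes with the heat equation.

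\section{Stochastic Convolution and Weak Solutions}\label{sec1}
Time runs in $[0,1]$; longer horizons are reached by restarting. We assume $0<\lambda_1\le\lambda_2\le\dots\to\infty$, and write $\pi_N$ for the projection onto $H_N=\operatorname{span}\{e_1,\dots,e_N\}$. The subordinator $L$ is independent of $(\beta^n)_n$. Its L\'evy measure $\Pi$ is normalized by $\Pi((r,\infty))=r^{-\alpha}$, with $\alpha\in(0,1)$. Put
\[
M=(\beta^n_L)_n,\qquad U^n_t=\sigma_n\int_0^te^{-\lambda_n(t-s)}\,d\beta^n_{L_s},\qquad Z_t=\sum_{n}U^n_te_n .
\]
We use two hypotheses:
\begin{equation}\label{H1}\tag{i}
\int_0^1\big\|e^{sA}\sqrt Q\big\|_{HS}^{2\alpha}\,ds<\infty,
\end{equation}
\begin{equation}\label{H2}\tag{ii}
\sigma_n\ge c_0\lambda_n^{-\delta}\quad\text{for all }n,\text{ for some }c_0>0,\ \delta\ge0.
\end{equation}
Throughout, $\gamma=\delta+\frac1{2\alpha}$. Conditions of type \eqref{H1} are well known, see \cite{BZ}.

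\begin{lemma}\label{conv}
The series $Z_t$ converges a.s.\ in $H$ for each $t$ if and only if \eqref{H1} holds. In that case $Z$ is continuous in probability.
\end{lemma}
\begin{proof}
Given $L$, the $U^n_t$ are independent centered Gaussian variables. The sum of their variances over $n>N$ is
$\int_0^t\|(1-\pi_N)e^{(t-s)A}\sqrt Q\|_{HS}^2\,dL_s$. By the formula for its Laplace transform, this has the law of
\[
\Big(\int_0^t\big\|(1-\pi_N)e^{sA}\sqrt Q\big\|_{HS}^{2\alpha}\,ds\Big)^{1/\alpha}L_1 .
\]
Taking $N=0$ gives the first claim. Under \eqref{H1} it follows also that $\pi_NZ_t\to Z_t$ in probability, uniformly in $t$. This gives the second.
\end{proof}

We set $Z_t=0$ where the series diverges, so that $Z$ is progressively measurable. The Ornstein--Uhlenbeck semigroup is $R_t\phi(x)=\E\phi(e^{tA}x+Z_t)$.

A \emph{weak solution} of \eqref{sde} consists of a filtered probability space, a L\'evy process for that filtration with the law of $M$, and a process $X=v+Z$, where $v$ is continuous, adapted and satisfies
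\begin{equation}\label{mild}
v_t=e^{tA}x+\int_0^te^{(t-s)A}b(v_s+Z_s)\,ds .
\end{equation}
It is \emph{strong} if $v$ is adapted to the completed filtration of $M$. Uniqueness in law refers to the finite dimensional distributions of $X$.

Let $b_N$ be the mollification at scale $1/N$ of the map $\pi_Nb\colon H_N\to H_N$, extended to $H$ by $b_N=b_N\circ\pi_N$. Then $b_N$ is smooth with bounded derivatives, and its supremum norm and H\"older constant do not exceed those of $b$. Moreover $b_N\to b$ uniformly on compact sets. We denote by $X^N$ the $H_N$--valued solution of \eqref{sde} with drift $b_N$, noise $\pi_N\sqrt QW_L$ and initial value $\pi_Nx$.

\begin{lemma}\label{exist}
Under \eqref{H1}, a weak solution exists for every $x\in H$.
\end{lemma}
\begin{proof}
Let $v^N=X^N-\pi_NZ$. The functions $v^N-e^{\cdot A}\pi_Nx$ are bounded in $C^{1/4}([0,1];\mathcal D((-A)^{1/2}))$ by a deterministic constant. Hence all $v^N$ take values in one compact subset of $C([0,1];H)$. The triples $(v^N,M,Z)$ are therefore tight, where $M$ lies in the Skorokhod space and $Z$ in the space of measurable paths with convergence in measure. Take an almost surely convergent Skorokhod representation of a subsequence. Dominated convergence gives \eqref{mild} for the limit. The increments of $M$ after time $t$ are independent of the past of $(v^N,M)$, and this property passes to the limit.
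\end{proof}

\begin{example}\label{ex1}
Suppose that $\lambda_n\asymp n^{2/d}$, as for the Laplacian on $L^2_0(\mathbb T^d)$, and let $Q=(-A)^{-2\delta}$. As $s\downarrow0$, the quantity $\|e^{sA}\sqrt Q\|_{HS}^2=\sum_n\lambda_n^{-2\delta}e^{-2s\lambda_n}$ is of order $s^{2\delta-d/2}$ if $\delta<d/4$, and is at most logarithmic otherwise. Thus \eqref{H1} holds if and only if $\gamma>d/4$. In particular $Q=\mathrm{Id}$ is admissible in every dimension, provided that $\alpha<2/d$.
\end{example}

\section{Smoothing Effect and Uniqueness}\label{sec2}
For $\kappa\in[0,1]$ and $p\in(1,2)$ define
\[
[g]_\kappa=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\kappa},\qquad
[g]_p=\sup_{x,\ \eta\neq0}\frac{|D^2_\eta g(x)|}{|\eta|^p},
\]
where $D^2_\eta g(x)=g(x+\eta)+g(x-\eta)-2g(x)$. A real Lipschitz function $g$ on a Hilbert space with $[g]_p<\infty$ is Fr\'echet differentiable, and
\begin{equation}\label{zyg}
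|g(x+\eta)-g(x)-\scp{\nabla g(x),\eta}|\le C_p[g]_p|\eta|^p,\qquad [\nabla g]_{p-1}\le C_p[g]_p .
\end{equation}
Indeed, consecutive terms of the sequence $2^k(g(x+2^{-k}\eta)-g(x))$ differ by at most $2^{k(1-p)}[g]_p|\eta|^p$. Its limit is Lipschitz and midpoint affine in $\eta$, and vanishes at $0$, so it is linear. This proves the first bound. The second follows by applying the first to the three pairs formed from $x$, $y$ and $y+\zeta$, with $|\zeta|=|x-y|$.

\subsection{Finite dimensional case $H=\R^N$}
In this subsection $H=H_N$, Hypothesis \eqref{H2} and condition \eqref{key} hold, and $b$ is smooth and bounded together with its derivatives. We write $X^x$ for the solution and $P_tf(x)=\E f(X^x_t)$. The constants $C$ depend only on $c_0$, $\lambda_1$, an upper bound for $[b]_\theta$, and the exponents involved. They depend neither on $N$ nor on the derivatives of $b$.

\begin{lemma}\label{gauss}
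Let $\xi$ be a standard Gaussian vector, $\Sigma$ a positive definite matrix and $\kappa\in(0,1)$. For a bounded real function $\psi$ put $\bar\psi(y)=\E\psi(y+\Sigma^{1/2}\xi)$. Then
\[
|\bar\psi(y+\zeta)-\bar\psi(y)|\le2[\psi]_\kappa\,|\zeta|^\kappa\,|\Sigma^{-1/2}\zeta|^{1-\kappa}.
\]
\end{lemma}
\begin{proof}
Assume $[\psi]_\kappa=1$ and $\zeta\ne0$. For $\rho>0$ let $\psi_1(y)=\inf_z\{\psi(z)+\rho^{\kappa-1}|y-z|\}$. Then $[\psi_1]_1\le\rho^{\kappa-1}$ and $0\le\psi-\psi_1\le\rho^\kappa$. The total variation distance between $\mathcal N(\zeta,\Sigma)$ and $\mathcal N(0,\Sigma)$ is at most $|\Sigma^{-1/2}\zeta|$. So the left--hand side is at most $\rho^{\kappa-1}|\zeta|+\rho^\kappa|\Sigma^{-1/2}\zeta|$. Choose $\rho=|\zeta|/|\Sigma^{-1/2}\zeta|$.
\end{proof}

We record two further facts. First, solutions driven by the same noise satisfy
\begin{equation}\label{diff}
X^{x+\eta}_t=X^x_t+e^{tA}\eta+\Theta_t,\qquad
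\Theta_t=\int_0^te^{(t-r)A}\big(b(X^{x+\eta}_r)-b(X^x_r)\big)\,dr .
\end{equation}
The number $m=\sup_{t\le h}|\Theta_t|$ obeys $m\le[b]_\theta h(|\eta|+m)^\theta$. Considering separately $m\le|\eta|$ and $m>|\eta|$, we get
\begin{equation}\label{peano}
\sup_{t\le h}|\Theta_t|\le C\big(h|\eta|^\theta+h^{1/(1-\theta)}\big).
\end{equation}

Second, $(L,\pi_NW_L)$ is a L\'evy process with L\'evy measure $\Pi(d\ell)\,\mathcal N(0,\ell I)(dz)$, by \cite[Theorem 30.1]{Sa}. We work in its filtration $(\mathcal F_t)_t$. Given $h_0\ge0$ and $\varrho>0$, let $\tau$ be the first time after $h_0$ at which $\Delta L>\varrho^{1/\alpha}$. Then $\tau-h_0$ is exponential with mean $\varrho$, and
\[
X^x_\tau=X^x_{\tau-}+\Sigma^{1/2}\xi,\qquad\Sigma=\Delta L_\tau\,Q,
\]
where $\xi$ is standard Gaussian and independent of $(\tau,X^x_{\tau-},\Delta L_\tau)$. By \eqref{H2},
\begin{equation}\label{cm}
|\Sigma^{-1/2}\zeta|\le C\Lambda^\delta\varrho^{-1/(2\alpha)}|\zeta|\qquad\text{for }\zeta\in\operatorname{span}\{e_n:\lambda_n\le\Lambda\}.
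\end{equation}
A bar over a function will denote its average over $\Sigma^{1/2}\xi$, as in Lemma \ref{gauss}.

\begin{theorem}\label{schauder}
Let $\kappa\in[0,1]$ and $p\in(1,2)$, with $p\le\theta+1/\gamma$. For every bounded continuous $f\colon\R^N\to\R$,
\begin{equation}\label{sch}
[P_tf]_q\le C\,t^{-\gamma(q-\kappa)}[f]_\kappa,\qquad t\in(0,1],\quad q\in\{\kappa,1,p\}.
\end{equation}
\end{theorem}
Such a $p$ exists, because \eqref{key} says that $\theta+1/\gamma>1$.

\begin{proof}
By mollification we may assume $f\in C_b^2$, and we normalize $[f]_\kappa=1$. Write $u_t=P_tf$. For $T\le1$ put
\[
B=\sup_{0<t\le T}t^{\gamma(p-\kappa)}[u_t]_p .
\]
This is finite, since $b$ and $f$ are smooth.

\emph{Step 1: large increments.} We have $t|\eta|^\theta\le|\eta|+t^{1/(1-\theta)}$, and $t^{1/(1-\theta)}\le t^\gamma$ by \eqref{key}. Hence \eqref{diff} and \eqref{peano} give
\begin{equation}\label{crude}
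|u_t(x+\eta)-u_t(x)|\le C(|\eta|+t^\gamma)^\kappa .
\end{equation}
Combining this with \eqref{zyg} for $|\eta|=t^\gamma$, we obtain
\begin{equation}\label{interp}
[u_t]_1\le C(1+B)\,t^{-\gamma(1-\kappa)},\qquad t\le T.
\end{equation}

\emph{Step 2: small increments.} Fix $t\le T$, $\eta\ne0$ and $\eps\in(0,1)$. Define $\varrho$ and $h$ by
\[
\varrho^\gamma=|\eta|/\eps,\qquad h=\varrho/\eps,
\]
and suppose that $h\le t/2$. In particular $|\eta|\le1$. Let $S$ and $G$ be the suprema of $[u_s]_p$ and $[u_s]_1$ over $s\in[t/2,t]$. Take $\tau$ as above with $h_0=h/2$, and put
\[
\tau'=\tau\wedge h,\qquad g=u_{t-\tau'},\qquad\zeta=e^{\tau'A}\eta .
\]
Apply the strong Markov property at $\tau'$ to the solutions starting from $x$ and $x\pm\eta$. By \eqref{diff} and \eqref{peano},
\[
\big|D^2_\eta u_t(x)-\E D^2_\zeta g(X^x_{\tau'})\big|\le CG\big(h|\eta|^\theta+h^{1/(1-\theta)}\big)\le C_\eps G|\eta|^p .
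\]
The last inequality uses $p\le\theta+\frac1\gamma\le\frac1{\gamma(1-\theta)}$.

The event $\{\tau>h\}$ has probability $e^{-1/(2\eps)}$, and on it $|D^2_\zeta g|\le S|\eta|^p$. On $\{\tau\le h\}$ we integrate over $\xi$, which replaces $D^2_\zeta g(X^x_\tau)$ by $D^2_\zeta\bar g(y)$ with $y=X^x_{\tau-}$. Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ contains the modes with $\lambda_n\le1/\varrho$. Since $\tau\ge h/2$, we have $|\zeta''|\le e^{-1/(2\eps)}|\eta|$. By \eqref{zyg},
\begin{align*}
\big|D^2_\zeta\bar g(y)-D^2_{\zeta'}\bar g(y)\big|
&=\Big|\int_0^1\scp{\nabla\bar g(y+\zeta'+r\zeta'')-\nabla\bar g(y-\zeta'-r\zeta''),\zeta''}dr\Big|\\
&\le CSe^{-1/(2\eps)}|\eta|^p .
\end{align*}
Next let $\psi=\scp{\nabla g,\zeta'}$, so that $[\psi]_{p-1}\le CS|\eta|$. By \eqref{cm}, $|\Sigma^{-1/2}\zeta'|\le C\varrho^{-\gamma}|\eta|=C\eps$. Lemma \ref{gauss} yields
\[
\big|D^2_{\zeta'}\bar g(y)\big|=\Big|\int_0^1\big(\bar\psi(y+r\zeta')-\bar\psi(y-r\zeta')\big)\,dr\Big|\le CS\eps^{2-p}|\eta|^p .
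\]
Altogether,
\begin{equation}\label{onestep}
|D^2_\eta u_t(x)|\le\Big(C\big(\eps^{2-p}+e^{-1/(2\eps)}\big)S+C_\eps G\Big)|\eta|^p .
\end{equation}

\emph{Step 3: absorption.} We have $S\le2^{\gamma p}Bt^{-\gamma(p-\kappa)}$. Fix $\eps$ so small that the term containing $S$ in \eqref{onestep} is at most $\frac12Bt^{-\gamma(p-\kappa)}|\eta|^p$. The term containing $G$ is bounded by \eqref{interp}. If instead $h>t/2$, then $t^\gamma\le C|\eta|$, and \eqref{crude} gives
\[
|D^2_\eta u_t|\le C|\eta|^\kappa\le Ct^{-\gamma(p-\kappa)}|\eta|^p .
\]
Therefore
\[
B\le\tfrac12B+CT^{\gamma(p-1)}(1+B)+C .
\]
For a small $T$, depending only on the allowed parameters, this gives $B\le C$. With \eqref{interp} we get \eqref{sch} for $q\in\{1,p\}$ and $t\le T$. For $t>T$ we use the semigroup law and the case $\kappa=1$ a bounded number of times. Finally, the case $q=\kappa$ follows from \eqref{crude} when $|\eta|\ge t^\gamma$, and from the case $q=1$ when $|\eta|\le t^\gamma$.
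\end{proof}

We turn to pathwise estimates, and assume for the rest of this subsection that $\theta>1-\alpha$. Then
\[
a=\gamma(1-\theta)<1,\qquad a_0=\frac{1-\theta}{2\alpha}<\frac12,\qquad a-a_0=\delta(1-\theta).
\]
We can therefore fix $\nu,\vartheta\in(0,\frac12)$ with $\vartheta>\max\{a_0,a-\nu\}$. Write $|\eta|_s=|(-A)^s\eta|$, and $\|Y\|_s=(\E|Y|_s^2)^{1/2}$ for a random vector $Y$. Applying Theorem \ref{schauder} to $\scp{b,e}$ for unit vectors $e$, we get
\begin{equation}\label{iso}
[P_rb]_\theta\le C,\qquad[P_rb]_1\le Cr^{-a},\qquad r\in(0,1].
\end{equation}
The martingale argument below needs a singularity weaker than $r^{-1/2}$, whereas $a$ may be close to $1$. We shall gain the missing power in smooth directions, by bounding
\[
K(T)=\sup_{0<r\le T}\ \sup_{x,\ \eta\ne0}\ r^{\vartheta}\,\frac{|P_rb(x+\eta)-P_rb(x)|}{|\eta|_\nu}.
\]
Since $b$ is smooth, $K(T)$ is finite and tends to $0$ with $T$, though a priori not uniformly in $b$.

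\begin{lemma}\label{mart}
Let $D=X^{x+\eta}-X^x$ and let $\Theta$ be as in \eqref{diff}. For $\nu_1,\nu_2\in\{0,\nu\}$ and $0<t\le T\le1$,
\[
\|\Theta_t-\E\Theta_t\|_{\nu_1}\le CK(T)\,t^{1-\vartheta-\nu_1-\nu_2}\sup_{0<s\le t}s^{\nu_2}\|D_s\|_\nu .
\]
\end{lemma}
\begin{proof}
Denote the supremum by $J$. Put $F_r=b(X^{x+\eta}_r)-b(X^x_r)$ and $\E_s=\E[\,\cdot\,|\mathcal F_s]$. Each of the two solutions is Markov, so
\begin{equation}\label{cond}
|\E_sF_r|=|P_{r-s}b(X^{x+\eta}_s)-P_{r-s}b(X^x_s)|\le K(T)(r-s)^{-\vartheta}|D_s|_\nu,\qquad s<r\le t .
\end{equation}
Let $r_k$ be the largest point of $2^{-k}t\mathbb Z$ strictly below $r$. Since $F$ is bounded and continuous in probability, $\E_{r_k}F_r\to F_r$ in $L^2$. Hence $\Theta_t-\E\Theta_t=\sum_{k\ge1}I_k$, where, with $l=2^{-k}t$,
\[
I_k=\sum_{s\in2l\mathbb Z\cap[0,t)}\chi_s,\qquad
\chi_s=\int_{s+l}^{s+2l}e^{(t-r)A}(\E_{s+l}-\E_s)F_r\,dr .
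\]
For fixed $k$ the $\chi_s$ are martingale differences. We use \eqref{cond} at time $s+l$, the bound $|e^{rA}y|_{\nu_1}\le r^{-\nu_1}|y|$, and $\nu_1+\vartheta<1$, to get
\begin{align*}
\|\chi_s\|_{\nu_1}&\le K(T)J(s+l)^{-\nu_2}\int_{s+l}^{s+2l}(t-r)^{-\nu_1}(r-s-l)^{-\vartheta}dr\\
&\le CK(T)J\,l^{1-\vartheta}(s+l)^{-\nu_2}(t-s)^{-\nu_1}.
\end{align*}
Since $\nu_1,\nu_2<1/2$, orthogonality gives
\[
\|I_k\|_{\nu_1}^2\le CK(T)^2J^2\,l^{1-2\vartheta}\,t^{1-2\nu_1-2\nu_2}.
\]
The bounds for $\|I_k\|_{\nu_1}$ are summable in $k$ because $\vartheta<1/2$, and the claim follows.
\end{proof}

\begin{theorem}\label{stab}
If $\theta>1-\alpha$, then $\E|X^{x+\eta}_t-X^x_t|^2\le C|\eta|^2$ for all $t\in[0,1]$.
\end{theorem}
\begin{proof}
\emph{Step 1: consequences of a bound on $K$.} Let $T\le1/2$. For $t\le T$ and $\nu_1\in\{0,\nu\}$, inequality \eqref{cond} with $s=0$ gives $|\E\Theta_t|_{\nu_1}\le CK(T)t^{1-\vartheta-\nu_1}|\eta|_\nu$. Together with Lemma \ref{mart} for $\nu_2=0$, this yields
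\[
\|\Theta_t\|_{\nu_1}\le C_1K(T)\,t^{1-\vartheta-\nu_1}\sup_{0\le s\le T}\|D_s\|_\nu .
\]
Suppose that
\begin{equation}\label{small}
C_1K(T)\,T^{1-\vartheta-\nu}\le\tfrac12 .
\end{equation}
Taking $\nu_1=\nu$ in $D_t=e^{tA}\eta+\Theta_t$ gives $\sup_{s\le T}\|D_s\|_\nu\le2|\eta|_\nu$. Taking then $\nu_1=0$, we find
\begin{equation}\label{theta}
\E|\Theta_t|\le CK(T)\,t^{1-\vartheta}|\eta|_\nu,\qquad t\le T.
\end{equation}

\emph{Step 2: from $T$ to $2T$.} Still assuming \eqref{small}, we claim that
\begin{equation}\label{double}
K(2T)\le C_2+C_2T^{(1-a)/2}K(T).
\end{equation}
Fix $c\in(0,\frac{1-a}2]$ with $ca_0+\max\{a_0,a-\nu\}<\vartheta$. Let $0<r\le2T$, and put $h=r/2$, $\eps=h^c$ and $\varrho=\eps h$. Take the jump time $\tau$ with $h_0=0$, and set
\[
\tau'=\tau\wedge h,\qquad g=P_{r-\tau'}b,\qquad\zeta=e^{\tau'A}\eta .
\]
By \eqref{iso}, $[g]_\theta\le C$ and $[g]_1\le Cr^{-a}$. The strong Markov property gives
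\begin{equation}\label{split}
|P_rb(x+\eta)-P_rb(x)|\le\big|\E\big[g(X^x_{\tau'}+\zeta)-g(X^x_{\tau'})\big]\big|+Cr^{-a}\E|\Theta_{\tau'}| .
\end{equation}
The process $\Theta$ is continuous and adapted, and the jumps in question occur at rate $1/\varrho$. By the compensation formula and \eqref{theta},
\[
\E|\Theta_{\tau'}|\le\E|\Theta_h|+\frac1\varrho\int_0^h\E|\Theta_t|\,dt\le C\eps^{-1}K(T)\,r^{1-\vartheta}|\eta|_\nu .
\]
So the last term in \eqref{split} is at most $CT^{(1-a)/2}K(T)r^{-\vartheta}|\eta|_\nu$.

In the other term, the event $\{\tau>h\}$ contributes at most $Ce^{-1/\eps}r^{-a}|\eta|\le C|\eta|_\nu$. On $\{\tau\le h\}$ we integrate over $\xi$ and must bound $\bar g(y+\zeta)-\bar g(y)$. Choose $k\ge0$ with $2^{k-1}<1/r\le2^k$, and write
\[
\zeta=\zeta_0+\dots+\zeta_k+\zeta_\infty .
\]
Here $\zeta_0$ contains the modes with $\lambda_n\le1$, the block $\zeta_j$ those with $2^{j-1}<\lambda_n\le2^j$, and $\zeta_\infty$ the rest. We add the blocks to $y$ one at a time. The block $\zeta_\infty$ changes $\bar g$ by at most $Cr^{-a}|\zeta_\infty|\le Cr^{\nu-a}|\eta|_\nu$. For $j\le k$ we apply Lemma \ref{gauss} to the functions $\scp{g,e}$, $|e|=1$, and use \eqref{cm}. Thus $\zeta_j$ changes $\bar g$ by at most
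\[
C|\zeta_j|\big(2^{j\delta}\varrho^{-1/(2\alpha)}\big)^{1-\theta}\le C\,2^{j(a-a_0-\nu)}\varrho^{-a_0}|\eta|_\nu .
\]
The sum of all these contributions is at most
\[
C(1+k)\,\eps^{-a_0}r^{-\max\{a_0,a-\nu\}}|\eta|_\nu\le Cr^{-\vartheta}|\eta|_\nu ,
\]
by the choice of $c$. This proves \eqref{double}.

\emph{Step 3: conclusion.} Choose $T_0\le1/2$ with $C_2T_0^{(1-a)/2}\le\frac12$ and $2C_1C_2T_0^{1-\vartheta-\nu}\le\frac12$. For $T\le T_0$, the bound $K(T)\le2C_2$ implies \eqref{small}, and hence $K(2T)\le2C_2$. This bound holds for $T=2^{-j}T_0$ when $j$ is large. By induction, $K(T_0)\le2C_2$.

Now let $t\le T\le T_0$ and $J=\sup_{0<s\le T}s^\nu\|D_s\|_\nu$. By \eqref{iso}, $|\E\Theta_t|_{\nu_1}\le Ct^{1-a-\nu_1}|\eta|$. Lemma \ref{mart} with $\nu_2=\nu$ then gives
\[
t^{\nu_1}\|D_t\|_{\nu_1}\le C|\eta|+CT^{1-\vartheta-\nu}J,\qquad\nu_1\in\{0,\nu\}.
\]
For a fixed small $T$, the choice $\nu_1=\nu$ gives $J\le C|\eta|$. The choice $\nu_1=0$ then proves the theorem on $[0,T]$. The Markov property of the pair of solutions extends it to $[0,1]$.
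\end{proof}

\subsection{Infinite dimensional case}
We can now prove our main result. Note that $[\phi]_0\le2\|\phi\|_\infty$.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and assume \eqref{H1} and \eqref{H2}. Let $b\colon H\to H$ be bounded and $\theta$--H\"older, with $\gamma(1-\theta)<1$.
\begin{enumerate}
\item For every $x\in H$, equation \eqref{sde} has a weak solution $X^x$, unique in law. These solutions form a Markov family, with semigroup $P_t\phi(x)=\E\phi(X^x_t)$.
\item For every bounded Borel $\phi$ and $t\in(0,1]$, we have $P_t\phi\in C^1_b(H)$. If $\kappa\in[0,1]$, $p\in(1,2)$ and $p\le\theta+1/\gamma$, then
\begin{equation}\label{final}
\sup_{x\in H}|\nabla P_t\phi(x)|\le\frac{C\,[\phi]_\kappa}{t^{\gamma(1-\kappa)}},\qquad
[\nabla P_t\phi]_{p-1}\le\frac{C\,[\phi]_\kappa}{t^{\gamma(p-\kappa)}} .
\end{equation}
\item If moreover $\theta>1-\alpha$, then \eqref{sde} has a strong solution, pathwise uniqueness holds, and
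\[
\sup_{t\le1}\E|X^x_t-X^y_t|^2\le C|x-y|^2,\qquad x,y\in H.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be any weak solution; one exists by Lemma \ref{exist}. Denote by $\Phi^N_{s,t}$ the flow of the equation for $X^N$, driven by the same noise as $X$, and by $P^N$ its semigroup. The process $Y=\pi_NX$ solves that equation with the additional adapted forcing
\[
g^N_r=\pi_Nb(X_r)-b_N(X_r).
\]
By dominated convergence, $\eps_N=\E\int_0^1|g^N_r|\,dr\to0$.

Take a partition $s=t_0<\dots<t_m=t$ of mesh at most $1/(1+[b_N]_1)$, and put $Y_i'=\Phi^N_{t_{i-1},t_i}(Y_{t_{i-1}})$. Gronwall's lemma gives
\[
|Y_{t_i}-Y_i'|\le e\int_{t_{i-1}}^{t_i}|g^N_r|\,dr .
\]
For any function $\phi$, the flow property gives
\begin{equation}\label{tele}
\phi(Y_t)-\phi\big(\Phi^N_{s,t}(Y_s)\big)=\sum_{i=1}^m\Big(\phi\big(\Phi^N_{t_i,t}(Y_{t_i})\big)-\phi\big(\Phi^N_{t_i,t}(Y_i')\big)\Big).
\end{equation}
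The points $Y_{t_i}$ and $Y_i'$ are $\mathcal F_{t_i}$--measurable, while $\Phi^N_{t_i,t}$ is independent of $\mathcal F_{t_i}$.

\emph{Proof of 1.} Let $\phi$ be bounded and Lipschitz. Condition the $i$--th term of \eqref{tele} on $\mathcal F_{t_i}$ and use Theorem \ref{schauder} with $\kappa=q=1$. We obtain
\[
\E\Big|\E\big[\phi(\pi_NX_t)\,\big|\,\mathcal F_s\big]-P^N_{t-s}\phi(\pi_NX_s)\Big|\le C[\phi]_1\,\eps_N .
\]
With $s=0$, this shows that $\E\phi(X_t)=\lim_NP^N_t\phi(\pi_Nx)$. The limit does not depend on the solution, and we call it $P_t\phi(x)$. For general $s$ we then get $\E[\phi(X_t)|\mathcal F_s]=P_{t-s}\phi(X_s)$. This is the Markov property, and it determines all finite dimensional distributions.

\emph{Proof of 2.} We have just seen that $X^N_t\to X_t$ in law. So \eqref{sch} passes to the limit for every bounded continuous $\phi$. For $\kappa=0$, the cases $q=1$ and $q=p$ bound the total variation norms of the signed measures
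\[
P_t(x+\eta,\cdot)-P_t(x,\cdot)\qquad\text{and}\qquad P_t(x+\eta,\cdot)+P_t(x-\eta,\cdot)-2P_t(x,\cdot).
\]
They therefore hold for all bounded Borel $\phi$. Now \eqref{zyg} gives differentiability and \eqref{final}.

\emph{Proof of 3.} Use \eqref{tele} with $s=0$ and with $\phi$ the identity map. Theorem \ref{stab}, applied conditionally on $\mathcal F_{t_i}$, gives
\[
\E|\pi_NX_t-X^N_t|\le C\eps_N .
\]
Thus $X^N_t\to X_t$ in probability for every weak solution. Since $X^N$ is an adapted functional of the noise alone, every weak solution is strong. Two solutions with the same noise agree a.s.\ at each time, and their continuous parts $v$ are then indistinguishable. The last estimate follows from Theorem \ref{stab} and Fatou's lemma.
\end{proof}

Finally we consider the Kolmogorov equation in mild form,
\begin{equation}\label{K}
u(t)=R_t\phi+\int_0^tR_{t-s}\scp{b,\nabla u(s)}\,ds,\qquad t\in[0,1].
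\end{equation}
Let $\mathcal U$ be the class of bounded continuous functions $u$ on $[0,1]\times H$ such that $u(t)\in C^1(H)$ for $t>0$, and $\nabla u$ is bounded and continuous from $(0,1]\times H$ to $H$ with its weak topology.

\begin{corollary}\label{kolm}
Under the hypotheses of Theorem \ref{main}, let $\phi$ be bounded and Lipschitz. Then $u(t)=P_t\phi$ is the unique solution of \eqref{K} in $\mathcal U$.
\end{corollary}
\begin{proof}
The function $P_t\phi(x)$ is Lipschitz in $x$, uniformly in $t$, and continuous in $t$ by Lemma \ref{conv}. By \eqref{zyg} and \eqref{final}, its difference quotients in a fixed direction converge uniformly on $[t_0,1]\times H$, for each $t_0>0$. Hence it belongs to $\mathcal U$.

For any $u\in\mathcal U$ with $u(0)=\phi$, and for $s+h\le1$, define
\[
\mathcal K_h(s)=R_hu(s)+\int_0^hR_r\scp{b,\nabla u(s+h-r)}\,dr,\qquad
E_h(s)=\frac{P_hu(s)-\mathcal K_h(s)}h .
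\]
We have $X^y_h=e^{hA}y+Z_h+hI_h$, where $I_h=h^{-1}\int_0^he^{(h-r)A}b(X^y_r)\,dr$ is bounded. So $E_h$ is bounded uniformly in $h$. Let $h\to0$ and $(s,y)\to(s_0,y_0)$, with $s_0>0$. Then $X^y_h\to y_0$ and $I_h\to b(y_0)$ in probability. By the mean value formula, both
\[
h^{-1}\big(P_hu(s)-R_hu(s)\big)(y)\qquad\text{and}\qquad h^{-1}\big(\mathcal K_h(s)-R_hu(s)\big)(y)
\]
tend to $\scp{b,\nabla u(s_0)}(y_0)$. Hence $E_h\to0$ uniformly on compact subsets of $(0,1]\times H$.

Put $h=t/m$. If $u(t)=P_t\phi$, then $u(s+h)=\mathcal K_h(s)+hE_h(s)$. Iterating, we obtain \eqref{K} up to the error $h\sum_{j<m}R_{t-(j+1)h}E_h(jh)$. Conversely, if $u$ solves \eqref{K}, then $u(s+h)=\mathcal K_h(s)=P_hu(s)-hE_h(s)$. Iterating, we obtain
\[
u(t)=P_t\phi-h\sum_{j<m}P_{t-(j+1)h}E_h(jh).
\]
For fixed $x$, the laws of $e^{sA}x+Z_s$ and of $X^x_s$, $s\le1$, are tight by continuity in probability. So both errors vanish at $x$ as $m\to\infty$.
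\end{proof}

\section{Optimality of the Exponents}\label{sec3}
In this section $Z$ may be any progressively measurable $H$--valued process, and we consider
\begin{equation}\label{gen}
X_t=\int_0^te^{(t-s)A}b(X_s)\,ds+Z_t .
\end{equation}
For the stochastic convolution of Section \ref{sec1}, this is \eqref{sde} with $x=0$. We say that \emph{uniqueness fails at exponent $\theta$} if, for some bounded $\theta$--H\"older $b$, equation \eqref{gen} has two solutions that are adapted to the filtration of $Z$ and have different laws. The mechanism is a Peano phenomenon in which a signal descends from infinite frequency.

\begin{lemma}\label{cascade}
Let $m=1/(1-\theta)$. Suppose that there are $c\in(0,1]$ and $C_0\geq1$ such that, for every large $\mu$, some index $n$ satisfies
\[
\lambda_n\in[\mu,C_0\mu],\qquad\int_0^1\PP\big(|\scp{Z_t,e_n}|>\mu^{-m}\big)\,dt\le\mu^{-c}.
\]
Then uniqueness fails at exponent $\theta$.
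\end{lemma}
\begin{proof}
Choose $\Lambda>C_0$ with $\Lambda^c\ge8$, and put $\mu_k=\Lambda^k$ and $a_k=\mu_k^{-m}$. For $k\ge k_0$, let $f_k$ be the eigenvector given by the hypothesis for $\mu_k$, and let $-\omega_k$ be its eigenvalue. The $f_k$ are orthonormal. Let $\chi$ equal $0$ on $(-\infty,3]$, equal $1$ on $[4,\infty)$, and be affine in between. Define
\[
b(x)=\sum_{k\ge k_0}8\,\omega_ka_k\,\chi\Big(\frac{\scp{x,f_{k+1}}}{a_{k+1}}\Big)f_k .
\]
Since $\omega_ka_k\le C_0a_k^\theta$ and $(a_k)_k$ is geometric, $b$ is bounded and
\[
|b(x)-b(y)|^2\le C\sum_ka_k^{2\theta}\min\{1,|x-y|/a_k\}^2\le C|x-y|^{2\theta}.
\]

Write $Z^k=\scp{Z,f_k}$ and $\mathcal G_ky(t)=\int_0^t\omega_ke^{-\omega_k(t-s)}y_s\,ds$. Suppose that progressively measurable processes $y^k$ with values in $[0,1]$ satisfy
\begin{equation}\label{rec}
y^k=\chi\big(Z^k/a_k+8\,\mathcal G_ky^{k+1}\big),\qquad k\ge k_0 .
\end{equation}
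Then $X=Z+\sum_k8a_k(\mathcal G_ky^{k+1})f_k$ solves \eqref{gen}, and $y^k=\chi(\scp{X,f_k}/a_k)$.

For $n>k_0$, set $y^n\equiv0$ and define $y^{n-1},\dots,y^{k_0}$ by \eqref{rec}. As $\chi$ and $\mathcal G_k$ are monotone, these processes increase with $n$. Their limits $\underline y^k$ solve \eqref{rec}. Starting instead from $y^n\equiv1$, we get decreasing sequences, whose limits $\overline y^k$ also solve \eqref{rec}.

On the set $\{|Z^k|\le a_k\}$, relation \eqref{rec} gives $y^k=0$ if $\mathcal G_ky^{k+1}\le1/4$, and $y^k=1$ if $\mathcal G_ky^{k+1}\ge5/8$. Consequently
\begin{align*}
y^k&\le\mathbf 1_{\{|Z^k|>a_k\}}+4\,\mathcal G_ky^{k+1},\\
1-y^k&\le\mathbf 1_{\{|Z^k|>a_k\}}+3e^{-\omega_kt}+3\,\mathcal G_k(1-y^{k+1}).
\end{align*}
The operator $\mathcal G_k$ is a contraction of $L^1(0,1)$. We integrate the first inequality for the approximations starting from $0$, and the second for those starting from $1$. Iterating up to level $n$ and letting $n\to\infty$, we get
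\[
\E\int_0^1\underline y^k_t\,dt+\E\int_0^1(1-\overline y^k_t)\,dt\le\sum_{j\ge k}4^{j-k}\big(2\mu_j^{-c}+3\mu_j^{-1}\big)\le10\cdot8^{-k}.
\]
For large $k$ the right--hand side is less than $1$. The two solutions then give different values to $\E\int_0^1\chi(\scp{X_t,f_k}/a_k)\,dt$, so their laws differ.
\end{proof}

\begin{theorem}\label{sharp}
Uniqueness fails at exponent $\theta\in(0,1)$ in each of the following cases.
\begin{enumerate}
\item $Z$ is the stochastic convolution of Section \ref{sec1}, Hypothesis \eqref{H1} holds, $\sigma_n\le C\lambda_n^{-\delta}$, the ratios $\lambda_{n+1}/\lambda_n$ are bounded, and $\gamma(1-\theta)>1$.
\item $\lambda_n\asymp n^{2/d}$, the process $Z$ is arbitrary with $\E\int_0^1|Z_t|^q\,dt<\infty$ for some $q>0$, and $\theta<1-4/d$.
\item $\lambda_n\asymp n^{2/d}$, the process $Z$ is an $H$--valued stochastic convolution of $\sum_n\sigma_n\zeta^ne_n$, where the $\zeta^n$ are independent standard symmetric $2\alpha$--stable processes, and $\theta<1-4\alpha/d$.
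\end{enumerate}
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma \ref{cascade}. In cases 1 and 3, $\scp{Z_t,e_n}$ is symmetric $2\alpha$--stable, with scale at most $C\sigma_n\lambda_n^{-1/(2\alpha)}$. Hence
\begin{equation}\label{tail}
\PP\big(|\scp{Z_t,e_n}|>\mu^{-m}\big)\le C\sigma_n^{2\alpha}\lambda_n^{-1}\mu^{2\alpha m}.
\end{equation}

In case 1, the interval $[\mu,C_0\mu]$ contains some $\lambda_n$ for a suitable $C_0$. For this $n$ the bound \eqref{tail} is at most $C\mu^{-2\alpha(\gamma-m)}$, and $\gamma>m$.

In cases 2 and 3, choose $C_0$ so that $[\mu,C_0\mu]$ contains at least $\mu^{d/2}$ eigenvalues for all large $\mu$. Consider case 2, and let $\eps>0$. If $|Z_t|\le\mu^\eps$, at most $\mu^{2\eps+2m}$ coordinates of $Z_t$ exceed $\mu^{-m}$ in absolute value. So the average over these eigenvalues of the integral in Lemma \ref{cascade} is at most
\[
C\mu^{-q\eps}+\mu^{2\eps+2m-d/2}.
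\]
Since $m<d/4$, both exponents are negative for small $\eps$. Some index does at least as well as the average.

In case 3, the three series theorem applied to $\sum_n\scp{Z_1,e_n}^2$ gives $\sum_n\sigma_n^{2\alpha}\lambda_n^{-1}<\infty$. So one of the indices considered has $\sigma_n^{2\alpha}\lambda_n^{-1}\le C\mu^{-d/2}$. For it, \eqref{tail} is at most $C\mu^{2\alpha m-d/2}$, and $2\alpha m<d/2$.
\end{proof}

\begin{example}\label{ex2}
We return to Example \ref{ex1}, that is, to the heat equation in dimension $d$ with $Q=(-A)^{-2\delta}$ and $\gamma>d/4$.
\begin{itemize}
\item For every $\alpha\in(0,1)$, uniqueness in law holds for all bounded $\theta$--H\"older drifts if $\theta>1-1/\gamma$, and fails for some such drift if $\theta<1-1/\gamma$. When $\gamma\ge1/\alpha$, the same number is the threshold for pathwise uniqueness.
\item Let $Q=\mathrm{Id}$ and $\alpha<2/d$, with $d$ arbitrary. The threshold for uniqueness in law is $1-2\alpha$, and the solution is strong and pathwise unique for $\theta>1-\alpha$. These are the exponents of the finite dimensional theory.
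\item Let $\theta>\max\{0,1-4/d\}$. Choose $\alpha\in(1-\theta,1)$, and then $\gamma$ with
\[
\max\Big\{\frac d4,\frac1{2\alpha}\Big\}<\gamma<\frac1{1-\theta}.
\]
All three parts of Theorem \ref{main} apply, so this noise restores strong well--posedness for every bounded $\theta$--H\"older drift. By Theorem \ref{sharp}, no additive noise whose convolution has a finite moment of some positive order does so for $\theta<1-4/d$. The critical exponent is thus $0$ for $d\le4$, and $\frac15,\frac13,\frac37,\frac12,\dots$ for $d=5,6,7,8,\dots$
\item For fixed $\alpha$, a suitable $Q$ gives uniqueness in law whenever $\theta>1-\min\{4/d,2\alpha\}$. With independent coordinates of the same stability index, uniqueness fails for $\theta<1-4\alpha/d$, whatever the admissible $Q$. Hence for $d\ge3$ and $\alpha<d/4$, the isotropic noise regularizes a strictly larger range of H\"older exponents.
\end{itemize}
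\end{example}

\end{document}
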